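\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title[Iterates and similarity of Toeplitz operators]{Iterates and
Similarity of Toeplitz Operators with Non-smooth Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the unitary asymptote of an arbitrary Toeplitz contraction
on the Hardy space $H^2$. This gives a necessary and sufficient
condition on the symbol for the powers of the operator to tend
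strongly to zero. As a consequence we settle Peller's problem on the
iterates of Toeplitz operators with continuous unimodular symbols: the
answer is negative for a generic symbol, and the Dini condition is the
exact threshold. For symbols of bounded variation the answer is given
by logarithmic capacity. We also establish Clark's similarity model
for Dini continuous symbols with values in a smooth Jordan curve, with
no assumption of differentiability or piecewise monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a unimodular function on the unit circle $\T$ such that the
Toeplitz operator $T_u$ on $H^2$ has trivial kernel. By the work of
Clark \cite{Cl80,Cl87}, if $u$ is rational then $T_u$ is similar to an
isometry, so that no nonzero orbit of $T_u$ tends to zero. On the
other hand, if $u$ is nonconstant and takes only the values $\pm1$,
then $T_u$ is a self-adjoint contraction without eigenvalues and all
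orbits tend to zero. In the problem book of 1984, Peller \cite{Pe84}
asked what happens for intermediate classes of symbols such as
$C(\T)$, $QC$ and $H^\infty+C$. His questions may be paraphrased as
follows.
\begin{itemize}
\item[(Q1)] Is there an $f\in H^2$ with $\inf_k\|T_u^kf\|>0$?
\item[(Q2)] Does this hold for every nonzero $f\in H^2$?
\end{itemize}

Peller \cite{Pe86} proved that $T_u$ is similar to a unitary operator
when $u=h/\bar h$ with $h,1/h\in H^\infty$. Clark \cite{Cl87} proved
similarity to an isometry when $u$ is an inner function divided by a
finite Blaschke product of no larger degree, and Gamal' \cite{Ga08}
identified that isometry; see also \cite{Ga10}. These theorems give
positive answers for special symbols. We know of no earlier
description of $\lim_k\|T_u^kf\|$ for general symbols, and of no
answer to (Q1) for continuous ones.

Here we treat every nonconstant $u\in L^\infty$ with
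$\|u\|_\infty\le1$. Theorem A gives the unitary asymptote of $T_u$
explicitly. It implies that $T_u^k\to0$ strongly if and only if
\[
\int_\T e^{\tilde\alpha_\zeta}\cos\alpha_\zeta\,dm
=\cos\int_\T\alpha_\zeta\,dm\qquad\text{for almost every }\zeta\in\T,
\]
where $\alpha_\zeta=\arg(1-\bar\zeta u)$ and $\tilde\alpha_\zeta$ is
its conjugate function. If $u=e^{i\phi}$ is continuous and of bounded
variation, this says that the positive part of $d\phi$ is carried by a
set of logarithmic capacity zero (Theorem B). Peller's questions then
have the following answer.

\begin{thmc}
Let $\omega$ be a modulus of continuity.
\begin{itemize}
\item[(i)] If $\int_0^1\omega(t)\,dt/t<\infty$, then for every
unimodular $u\in C_\omega$ with $\ker T_u=\{0\}$ there is $c>0$ such
that $\|T_u^kf\|\ge c\|f\|$ for all $k$ and $f$.
\item[(ii)] If $\int_0^1\omega(t)\,dt/t=\infty$, then the unimodular
$u\in C_\omega$ for which $T_u^k\to0$ and $T_u^{*k}\to0$ strongly are
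dense in $C(\T,\T)$. In particular there are such $u$ of every winding
number, and $T_u$ may be invertible.
\item[(iii)] The $u$ for which $T_u^k\to0$ and $T_u^{*k}\to0$ strongly
form a dense $G_\delta$ subset of $C(\T,\T)$.
\end{itemize}
\end{thmc}

Thus both questions have negative answers in $C(\T)$, and hence in
$QC$ and $H^\infty+C$. Part (i) is essentially known from
\cite{Pe86,Cl87}; it is included to show that (ii) is sharp.

A closely related problem is due to Clark \cite{Cl78}. For a rational
symbol with values in a Jordan curve, he proposed a similarity model
consisting of an analytic Toeplitz operator and a normal operator that
lives where the symbol runs backwards. Similarity models were obtained
for rational symbols by Clark and Morrel \cite{CM} and Clark
\cite{Cl80}, and for smooth symbols by Wang \cite{Wa} and Yakubovich
\cite{Ya89,Ya96}; a recent account is in \cite{FGO}. Yakubovich's
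theory allows self-intersecting curves, which we do not consider. As
far as we know, however, all these models require differentiable
symbols with finitely many monotone pieces. Theorem D gives Clark's
model for H\"older symbols on $C^{1+\varepsilon}$ curves and for Dini
symbols on $C^{2+\varepsilon}$ curves. By Theorem C the Dini condition
cannot be relaxed, even for the circle.

Section 2 fixes notation and lists the known results that we use. In
Section 3 we find the boundary behaviour of the resolvent of a
Toeplitz contraction, which is governed by a family of singular
measures. Section 4 computes these measures for continuous unimodular
symbols. Theorems A, B and C are proved in Section 5. In Section 6 we
show that $T_{\tau\circ u}$ is similar to $\tau(T_u)$ for a conformal
map $\tau$, and deduce Theorem D.

\section{Notation and Preliminaries}

We write $\D$ for the unit disc, $m$ for normalized Lebesgue measure on
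$\T$, $P$ for the orthogonal projection of $L^2$ onto $H^2$, and
$P_-=I-P$. Further, $T_uf=P(uf)$, $S=T_z$ and
$K_w(z)=(1-\bar wz)^{-1}$. The direct sum of $d$ copies of $T$ is
$T^{(d)}$. We have
\begin{equation}\label{prod}
T_{\bar a}T_uT_b=T_{\bar aub}\quad(a,b\in H^\infty),\qquad
P(\bar fK_w)=\overline{f(w)}K_w\quad(f\in H^2).
\end{equation}
If $u$ is continuous and zero-free with winding number $n$, then $T_u$
is Fredholm, $\dim\ker T_u=\max(-n,0)$ and $\dim\ker T_u^*=\max(n,0)$
(see \cite{Do}).

A modulus of continuity is a continuous, nondecreasing, subadditive
function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. The
modulus of continuity of a function $a$ is denoted by $\omega_a$, and
$a\in C_\omega$ means $\omega_a=O(\omega)$. The space $C(\T,\T)$ of
continuous unimodular functions carries the uniform metric.

For $a\in L^1$ put
\[
\Hh a(z)=\int_\T\frac{\xi+z}{\xi-z}\,a(\xi)\,dm(\xi).
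\]
The boundary function of $\Hh a$ is $a+i\tilde a$. We use three
classical facts (see \cite{Gar,CMR}). First,
$m(|\Hh a|>t)=o(1/t)$ as $t\to\infty$. Second, if $a$ is real and
continuous, then $\exp(i\Hh a)\in H^p$ for all $p<\infty$. Third,
\begin{equation}\label{dini}
\|Pa\|_\infty+\|\tilde a\|_\infty\le
C\Big(\|a\|_\infty+\int_0^1\omega_a(t)\frac{dt}t\Big).
\end{equation}

If $G$ is analytic in $\D$ and $\Re G>0$, then $\Re G$ is the Poisson
integral of a measure $\Re G\,dm+d\sigma$ with $\sigma\ge0$ singular.
We call $\sigma$ the \emph{singular measure} of $G$. For $x\in\T$,
\begin{equation}\label{atom}
\sigma(\{x\})=\tfrac12\lim_{r\to1}(1-r)|G(rx)|.
\end{equation}

The next theorem is from \cite{Al81}; see also \cite[Chapter 2]{CMR}.
The case of general $w$ follows from the case $w=0$ by a M\"obius
change of variable.

\begin{theorem}[\scshape Aleksandrov's Theorem]\label{alek}
Let $h$ belong to the Smirnov class and let $m(|h|>t)=o(1/t)$. Then
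\[
h(w)=\lim_{t\to\infty}\int_{\{|h|\le t\}}h(\xi)
\frac{1-|w|^2}{|\xi-w|^2}\,dm(\xi),\qquad w\in\D.
\]
In particular, if $\bar h$ is also the boundary function of a function
in the Smirnov class, then $h$ is constant.
\end{theorem}

\begin{definition}
A unitary asymptote of a contraction $T$ on a Hilbert space $H$
consists of a unitary operator $U$ on a Hilbert space $H'$ and an
operator $X:H\to H'$ such that
\[
XT=UX,\qquad\|Xf\|=\lim_k\|T^kf\|,\qquad
\bigvee_{j\in\mathbb Z}U^jXH=H'.
\]
\end{definition}

It exists and is unique up to unitary equivalence
\cite[Chapter IX]{SNF}. If $X$ is bounded below, then $T$ is similar to
the isometry $U|XH$. If $T_1,T_2$ are contractions and $RT_1=T_2R$
with $R$ invertible, then $U_1^{-j}X_1f\mapsto U_2^{-j}X_2Rf$ extends
to a similarity between $U_1$ and $U_2$. Hence $U_1$ and $U_2$ are
unitarily equivalent.

\begin{theorem}[\scshape Goor's Theorem \cite{Go}]\label{goor}
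If $u$ is nonconstant and $\|u\|_\infty\le1$, then $T_u$ is completely
non-unitary.
\end{theorem}

Consequently the minimal unitary dilation of $T_u$ has absolutely
continuous spectral measure \cite[Theorem II.6.4]{SNF}.

The logarithmic potential of a finite real measure $\mu$ on $\T$ is
\[
V^\mu(z)=\int\log\frac1{|\xi-z|}\,d\mu(\xi).
\]
Let $\mu\ge0$. Then $V^\mu(rx)\to V^\mu(x)\in(-\infty,\infty]$ as
$r\to1$, for every $x\in\T$. The set $\{V^\mu=\infty\}$ has capacity
zero. The restriction of $\mu$ to $\{V^\mu\le M\}$ has finite energy,
so it vanishes on Borel sets of capacity zero (see
\cite[Chapter 3]{Ra}). Therefore
\begin{equation}\label{polar}
\mu\text{ is carried by a Borel set of capacity zero}
\iff V^\mu=\infty\quad\mu\text{-a.e.}
\end{equation}

\section{Boundary behaviour of the resolvent of a Toeplitz contraction}

In this section $u$ is nonconstant, $\|u\|_\infty\le1$ and $T=T_u$. By
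Fubini's theorem $\log|1-\bar\zeta u|\in L^1$ for almost every
$\zeta\in\T$. Let $\lambda$ be such a point or a point of $\D$. With
the principal branch of the logarithm, put
\[
\ell_\lambda=\log(1-\bar\lambda u),\qquad
\alpha_\lambda=\Im\ell_\lambda\in(-\pi/2,\pi/2),
\]
\[
e_\lambda=\exp(-\tfrac12\Hh\ell_\lambda),\qquad
c_\lambda=\exp(-\tfrac12\Hh\overline{\ell_\lambda}),\qquad
G_\lambda=\exp(-i\Hh\alpha_\lambda).
\]
Almost everywhere on $\T$ we have
\begin{equation}\label{bv}
e_\lambda\overline{c_\lambda}=\frac1{1-\bar\lambda u},\qquad
|e_\lambda|^2=\frac{e^{\tilde\alpha_\lambda}}{|1-\bar\lambda u|},\qquad
G_\lambda=e^{\tilde\alpha_\lambda-i\alpha_\lambda}.
\end{equation}
Both $G_\lambda$ and $1/G_\lambda$ have positive real part in $\D$.
For $\zeta\in\T$ we let $\sigma_\zeta^+$ be the singular measure of
$G_\zeta$, and $\sigma^-_\zeta$ that of $1/G_\zeta$. Replacing
$(u,\zeta)$ by $(\bar u,\bar\zeta)$ interchanges the two measures.

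Since $|1-r\bar\zeta u|\ge|1-\bar\zeta u|/2$, dominated convergence
shows that, as $r\to1$,
\begin{equation}\label{conv}
\ell_{r\zeta}\to\ell_\zeta\ \text{ in }L^1,\qquad
\alpha_{r\zeta}\to\alpha_\zeta\ \text{ in }L^2.
\end{equation}
Hence $c_{r\zeta}\to c_\zeta$ and $G_{r\zeta}\to G_\zeta$ locally
uniformly in $\D$.

The first lemma is the usual Wiener--Hopf formula for the resolvent.

\begin{lemma}\label{res}
For $\lambda,w\in\D$ we have $G_\lambda\in H^1$, $e_\lambda\in H^2$ and
\[
(I-\bar\lambda T)^{-1}K_w=\overline{c_\lambda(w)}\,e_\lambda K_w.
\]
\end{lemma}

\begin{proof}
As $\|\alpha_\lambda\|_\infty\le\arcsin|\lambda|<\pi/2$, we have
$|G_\lambda|\le C_\lambda\Re G_\lambda$ in $\D$. So $G_\lambda\in H^1$.
The functions $e_\lambda$ and $1/c_\lambda$ are outer, and by
\eqref{bv} their squared moduli on $\T$ are comparable to
$|G_\lambda|$. Thus both lie in $H^2$. By \eqref{bv} and \eqref{prod},
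\[
(I-\bar\lambda T)(e_\lambda K_w)=P(K_w/\overline{c_\lambda})
=K_w/\overline{c_\lambda(w)}.\qedhere
\]
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{key}
For almost every $\zeta\in\T$,
\[
(1-r^2)|e_{r\zeta}|^2\,dm\longrightarrow2\,d\sigma_\zeta^+
\qquad(r\to1)
\]
in the weak* topology of measures on $\T$.
\end{proposition}

\begin{proof}
By \eqref{bv}, $\Re G_\lambda=|e_\lambda|^2\,\Re(1-\bar\lambda u)$ on
$\T$. Since $2\Re(1-a)=|1-a|^2+1-|a|^2$, this gives
\begin{equation}\label{split}
2\Re G_\lambda=(1-|\lambda|^2)|e_\lambda|^2+v_\lambda,
\end{equation}
where
\[
v_\lambda=|(1-\bar\lambda u)e_\lambda|^2
+|\lambda|^2(1-|u|^2)|e_\lambda|^2.
\]
We claim that $v_{r\zeta}$ converges in the norm of $L^1$ for almost
every $\zeta$.

Define $D:H^2\to L^2\oplus L^2$ by
$Df=\big(P_-(uf),\,(1-|u|^2)^{1/2}f\big)$. Then
$\|Df\|^2=\|f\|^2-\|Tf\|^2$, so $\sum_{k\ge0}\|DT^k1\|^2\le1$. Let
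$x_\lambda=(I-\bar\lambda T)^{-1}1$. By Fatou's theorem for Hilbert
space valued $H^2$ functions \cite[Chapter V]{SNF},
\[
Dx_{r\zeta}=\sum_{k\ge0}(r\bar\zeta)^kDT^k1
\]
converges in norm as $r\to1$, for almost every $\zeta$. Now
\[
(1-\bar\lambda u)x_\lambda=1-\bar\lambda P_-(ux_\lambda).
\]
Hence $(1-r\bar\zeta u)x_{r\zeta}$ and $(1-|u|^2)^{1/2}x_{r\zeta}$ both
converge in $L^2$. By Lemma \ref{res},
$x_{r\zeta}=\overline{c_{r\zeta}(0)}e_{r\zeta}$, and
$c_{r\zeta}(0)\to c_\zeta(0)\ne0$. The claim follows.

To identify the limit, note that
$\tilde\alpha_{r\zeta}\to\tilde\alpha_\zeta$ in $L^2$ by \eqref{conv}.
By \eqref{bv}, $\Re G_{r\zeta}\to\Re G_\zeta$ in measure, and
$|e_{r\zeta}|^2$ converges in measure to a function that is finite
almost everywhere. So \eqref{split} shows that the limit of
$v_{r\zeta}$ is $2\Re G_\zeta$.

Finally, $G_{r\zeta}\in H^1$ and $G_{r\zeta}\to G_\zeta$ locally
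uniformly in $\D$. Therefore the positive measures
$\Re G_{r\zeta}\,dm$ converge weak* to
$\Re G_\zeta\,dm+d\sigma^+_\zeta$. Subtracting the two limits in
\eqref{split} completes the proof.
\end{proof}

In particular $\sigma_\zeta^+$ depends measurably on $\zeta$.

\section{The singular measures of a continuous unimodular symbol}

Let $u\in C(\T,\T)$ be nonconstant with winding number $n$. Write
$u(e^{it})=e^{i\phi(t)}$ with $\phi$ real and continuous, and put
\[
\psi(e^{it})=\phi(t)-nt,\qquad g=\exp(-\tfrac i2\Hh\psi).
\]
Then $g$ and $1/g$ belong to $H^1$, and $u=z^n\bar g/g$ on $\T$. By
\eqref{dini}, $g^{\pm1}\in H^\infty$ if
$\int_0^1\omega_u(t)\,dt/t<\infty$.

Let $Z_\zeta=u^{-1}(\zeta)$. We call $\zeta$ \emph{regular} if
$\log|1-\bar\zeta u|\in L^1$ and $\phi$ has no local extremum, strict
or not, at a point of $Z_\zeta$. A function has only countably many
local extreme values, so almost every $\zeta$ is regular.

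Suppose that $\zeta$ is regular and $Z_\zeta$ is finite. At each point
of $Z_\zeta$ the function $u$ crosses $\zeta$ either forwards
(counterclockwise) or backwards. Let $Z_\zeta^+$ and $Z_\zeta^-$ be the
sets of forward and backward crossings, and let
$N^\pm(\zeta)=\#Z^\pm_\zeta$. Then $N^+(\zeta)-N^-(\zeta)=n$. If
$Z_\zeta$ is infinite we put $N^\pm(\zeta)=\infty$.

For $0<\theta<2\pi$ we have $\arg(1-e^{i\theta})=(\theta-\pi)/2$.
Hence, for regular $\zeta=e^{is}$,
\begin{equation}\label{beta}
\frac{G_\zeta}g=\exp(-i\Hh\beta),\qquad
\beta=\alpha_\zeta-\frac\psi2=\frac{nt-s-\pi}2
-\pi\Big\lfloor\frac{\phi(t)-s}{2\pi}\Big\rfloor.
\end{equation}

\begin{proposition}\label{finite}
Let $\zeta$ be regular and $Z_\zeta$ finite. Then $\sigma_\zeta^+$ is
carried by $Z_\zeta^+$. For $x\in Z_\zeta^+$ the limit
$\lim_{r\to1}|g(rx)|$ exists and is finite, and it is positive if and
only if $\sigma^+_\zeta(\{x\})>0$.
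\end{proposition}

\begin{proof}
As a function of $t$, $\beta$ has slope $n/2$ and jumps by $\mp\pi$ at
the points of $Z_\zeta^\pm$. The function $\arg(1-\bar xe^{it})$ has
slope $1/2$ and jumps by $-\pi$ at $x$. So $\beta$ differs by a
constant from
\[
\sum_{x\in Z_\zeta^+}\arg(1-\bar xz)-\sum_{y\in Z_\zeta^-}\arg(1-\bar yz).
\]
Consequently
\begin{equation}\label{rat}
G_\zeta(z)=c\,g(z)\,\frac{\prod_{y\in Z_\zeta^-}(1-\bar yz)}
{\prod_{x\in Z_\zeta^+}(1-\bar xz)},\qquad|c|=1.
\end{equation}
Since $g\in H^1$, the functions $G_\zeta(r\,\cdot)$ converge in $L^1$
on each closed arc disjoint from $Z^+_\zeta$. Thus $\sigma_\zeta^+$ is
carried by $Z_\zeta^+$. The remaining assertions follow from
\eqref{rat} and \eqref{atom}.
\end{proof}

\begin{proposition}\label{count}
If $g^{\pm1}\in H^\infty$, then
$\dim L^2(\sigma_\zeta^\pm)=N^\pm(\zeta)$ for every regular $\zeta$.
\end{proposition}

\begin{proof}
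By passing to $\bar u$ it is enough to treat $\sigma_\zeta^+$.
Proposition \ref{finite} settles the case of finite $Z_\zeta$. It
remains to show that $Z_\zeta$ is finite whenever $\sigma_\zeta^+$ is
carried by a finite set $\{x_1,\dots,x_N\}$, $N\ge0$. In that case
\[
G_\zeta=\Hh(\Re G_\zeta)+\sum_j\sigma_\zeta^+(\{x_j\})
\frac{x_j+z}{x_j-z}+i\Im G_\zeta(0).
\]
Put $h=g^{-1}G_\zeta\prod_j(1-\bar x_jz)$. Since $1/g$ is bounded, $h$
is in the Smirnov class and $m(|h|>t)=o(1/t)$. By \eqref{beta},
$e^{2i\beta}$ is a constant multiple of $z^n$. Therefore
$\bar h=cz^{n-N}h$ on $\T$, with $|c|=1$.

Choose an integer $M>|N-n|$ and write $h=p+z^Mh_1$, where $p$ is a
polynomial of degree less than $M$ and $h_1$ is in the Smirnov class.
On $\T$,
\[
\bar h_1=cz^{M+n-N}h-z^M\bar p,
\]
and the right side is in the Smirnov class. By Theorem \ref{alek},
$h_1$ is constant. So $h$ is a polynomial and $G_\zeta/g$ is rational.
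Hence $\beta$, and with it $\alpha_\zeta$, agrees almost everywhere
with a function that is continuous off a finite set.

Now let $x\in Z_\zeta$. Since $\phi$ has no local extremum at $x$,
every neighbourhood of $x$ contains an arc on which
$\alpha_\zeta>\pi/4$ and an arc on which $\alpha_\zeta<-\pi/4$. So $x$
belongs to that finite set.
\end{proof}

For $n=0$ the next lemma is Peller's theorem from \cite{Pe86}; compare
also \cite{Cl87}. We give a direct proof.

\begin{lemma}\label{below}
If $g^{\pm1}\in H^\infty$ and $n\ge0$, then there is $c>0$ with
$\|T_u^kf\|\ge c\|f\|$ for all $k\ge0$ and $f\in H^2$.
\end{lemma}

\begin{proof}
The operator $Q=T_{z^n/g}$ is bounded below. By \eqref{prod},
$T_u^*QT_u=T_{1/\bar g}T_u=Q$. Hence
$\|Qf\|=\|T_u^{*k}QT_u^kf\|\le\|Q\|\,\|T_u^kf\|$.
\end{proof}

In the opposite direction we need a standard Cantor measure.

\begin{lemma}\label{cantor}
If $\int_0^1\omega(t)\,dt/t=\infty$, there is a probability measure
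$\mu$ on $[0,1]$ such that $\mu(I)\le C\omega(|I|)$ for all intervals
$I$, and
\[
\int\log\frac1{|x-y|}\,d\mu(y)=\infty\qquad
\text{for all }x\in\operatorname{supp}\mu.
\]
\end{lemma}

\begin{proof}
We may assume that $\omega(1)=1$. Let
$n_k=\lfloor-\log_2\omega(2^{-k})\rfloor$. Then $n_0=0$ and
$n_k\to\infty$, and $n_k-n_{k-1}\in\{0,1\}$ because
$\omega(t)\le\omega(2t)\le2\omega(t)$. Let $\mu$ be the distribution of
$\sum_{k\ge1}(n_k-n_{k-1})\epsilon_k2^{-k}$, where the $\epsilon_k$ are
independent and uniform on $\{0,1\}$.

This measure has no atoms. Each dyadic interval of length $2^{-k}$ has
mass $0$ or $2^{-n_k}$, and
$\omega(2^{-k})\le2^{-n_k}<2\omega(2^{-k})$. This gives the upper
bound. If $x\in\operatorname{supp}\mu$, then for each $k$ the point $x$
lies in a closed dyadic interval of length $2^{-k}$ and positive mass.
Therefore
\[
\int\log_2\frac1{|x-y|}\,d\mu(y)\ge
\sum_{k\ge1}\mu\{y:|x-y|\le2^{-k}\}\ge\sum_{k\ge1}\omega(2^{-k})=\infty.
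\qedhere
\]
\end{proof}

\section{Main results}

We begin with the theorem for arbitrary symbols, in the notation of
Section 3.

\begin{thma}
Let $u\in L^\infty$ be nonconstant with $\|u\|_\infty\le1$. Let
\[
d\nu(\zeta,\xi)=2\,d\sigma_\zeta^+(\xi)\,dm(\zeta),
\]
and let $U$ be multiplication by $\zeta$ on $L^2(\T^2,\nu)$.
\begin{itemize}
\item[(i)] The formula
$(XK_w)(\zeta,\xi)=\overline{c_\zeta(w)}K_w(\xi)$ defines a contraction
$X:H^2\to L^2(\nu)$, and $(X,U)$ is the unitary asymptote of $T_u$. The
operator $U$ is absolutely continuous, with multiplicity
$\dim L^2(\sigma_\zeta^+)$ at $\zeta$.
\item[(ii)] $T_u^k\to0$ strongly if and only if $T_u^k1\to0$, and this
holds if and only if
\[
\int e^{\tilde\alpha_\zeta}\cos\alpha_\zeta\,dm
=\cos\int\alpha_\zeta\,dm\qquad\text{for almost every }\zeta\in\T.
\]
\end{itemize}
\end{thma}

\begin{proof}
Write $T=T_u$, and let $A$ be the strong limit of the decreasing
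sequence $T^{*k}T^k$. Then $T^*AT=A$. Let $f=\sum a_jK_{w_j}$ be a
finite sum, define $Xf$ by linearity, and put
$f_\lambda=(I-\bar\lambda T)^{-1}f$. By Lemma \ref{res},
\[
f_{r\zeta}=e_{r\zeta}\sum_ja_j\overline{c_{r\zeta}(w_j)}K_{w_j}.
\]
As $r\to1$, the sum converges uniformly on $\T$ to $(Xf)(\zeta,\cdot)$.
So Proposition \ref{key} gives, for almost every $\zeta$,
\begin{equation}\label{dens}
(1-r^2)\|f_{r\zeta}\|^2\longrightarrow
2\int|(Xf)(\zeta,\xi)|^2\,d\sigma^+_\zeta(\xi).
\end{equation}
Moreover,
\[
(1-|\lambda|^2)\|f_\lambda\|^2\le
\|f_\lambda\|^2-\|\bar\lambda Tf_\lambda\|^2
=\Re\big\langle(I+\bar\lambda T)(I-\bar\lambda T)^{-1}f,f\big\rangle.
\]
The right side is the Poisson integral at $\lambda$ of the spectral
measure of $f$ for the minimal unitary dilation of $T$. By Theorem
\ref{goor} that measure is absolutely continuous. Hence the left sides
of \eqref{dens} are uniformly integrable in $\zeta$, and \eqref{dens}
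holds in $L^1(m)$.

Multiply \eqref{dens} by $\zeta^j$, where $j=0$ or $1$, and integrate.
Since $f_\lambda=\sum_k\bar\lambda^kT^kf$, we get $Xf\in L^2(\nu)$ and
\[
\langle U^jXf,Xf\rangle
=\lim_{r\to1}(1-r^2)\sum_{k\ge0}r^{2k+j}\langle T^{k+j}f,T^kf\rangle
=\langle AT^jf,f\rangle.
\]
Such $f$ are dense in $H^2$. Thus $X$ extends to a contraction with
$X^*X=A$ and $X^*UX=AT$. The first identity says that
$\|Xf\|=\lim_k\|T^kf\|$. The two together give
\[
(UX-XT)^*(UX-XT)=A-2T^*AT+T^*AT=0.
\]

Suppose that $F\in L^2(\nu)$ is orthogonal to $U^jXK_w$ for all
$j\in\mathbb Z$ and $w\in\D$. Since $c_\zeta$ has no zeros, for almost
every $\zeta$ we have
\[
\int F(\zeta,\xi)\overline{K_w(\xi)}\,d\sigma^+_\zeta(\xi)=0
\]
for all $w$ in a countable dense subset of $\D$, hence for all
$w\in\D$. By the F.~and M.~Riesz theorem the singular measure
$F(\zeta,\cdot)\,d\sigma_\zeta^+$ vanishes. So $F=0$, and $(X,U)$ is the
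unitary asymptote. The statement on multiplicity holds because
$L^2(\nu)$ is the direct integral of the spaces $L^2(2\sigma^+_\zeta)$
with respect to $m$. This proves (i).

The function $X1=\overline{c_\zeta(0)}$ has no zeros. So each of the
first two conditions in (ii) is equivalent to $\nu=0$. So is the third,
because by \eqref{bv}
\[
\sigma^+_\zeta(\T)=\Re G_\zeta(0)-\int\Re G_\zeta\,dm
=\cos\int\alpha_\zeta\,dm-\int e^{\tilde\alpha_\zeta}\cos\alpha_\zeta\,dm.
\qedhere
\]
\end{proof}

\begin{corollary}\label{iso}
Let $u$ be as in Theorem A.
\begin{itemize}
\item[(i)] If $T_u$ is similar to an isometry, then that isometry is
unitarily equivalent to $S^{(d)}\oplus W$. Here $d=\dim\ker T_u^*$, and
$W$ is an absolutely continuous unitary operator with multiplicity
$\dim L^2(\sigma^-_\zeta)$ at $\zeta$.
\item[(ii)] If $u\in C(\T,\T)$ has winding number $n\ge0$ and
$g^{\pm1}\in H^\infty$, then $T_u$ is similar to $S^{(n)}\oplus W$, and
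$W$ has multiplicity $N^-(\zeta)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $S^{(d)}\oplus W$ be the Wold decomposition of the isometry.
Comparing cokernels gives $d$. The unitary asymptote of
$S^{*(d)}\oplus W^*$ is $W^*$, so $W^*$ is also the unitary asymptote
of $T_u^*=T_{\bar u}$. Theorem A for $\bar u$ gives (i). Part (ii)
follows from (i), Lemma \ref{below} and Proposition \ref{count}.
\end{proof}

\begin{thmb}
Let $u=e^{i\phi}\in C(\T,\T)$ be nonconstant and of bounded variation.
Let $\kappa=\kappa_+-\kappa_-$ be the Jordan decomposition of the
measure $d\phi/2\pi$ on $\T$.
\begin{itemize}
\item[(i)] At almost every $\zeta$, the multiplicity of the unitary
asymptote of $T_u$ is the number of $x\in Z_\zeta^+$ with
$V^{\kappa_+}(x)<\infty$.
\item[(ii)] $T_u^k\to0$ strongly if and only if $\kappa_+$ is carried
by a Borel set of logarithmic capacity zero. The same holds for $T_u^*$
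and $\kappa_-$.
\end{itemize}
\end{thmb}

\begin{proof}
Let $I$ be the open arc from $e^{ia}$ to $e^{ib}$, where
$a<b\le a+2\pi$. By Banach's indicatrix theorem,
$\int\#(I\cap Z_\zeta)\,dm(\zeta)=|\kappa|(I)$. In particular $Z_\zeta$
is finite for almost every $\zeta$. For almost every $\zeta=e^{is}$ we
also have
\[
\#(I\cap Z^+_\zeta)-\#(I\cap Z_\zeta^-)=
\Big\lfloor\frac{\phi(b)-s}{2\pi}\Big\rfloor-
\Big\lfloor\frac{\phi(a)-s}{2\pi}\Big\rfloor,
\]
and the mean of this over $\zeta$ is $\kappa(I)$. Adding the two
identities we obtain
\begin{equation}\label{coarea}
\kappa_+(E)=\int\#(E\cap Z_\zeta^+)\,dm(\zeta)
\end{equation}
for arcs $E$, and hence for all Borel sets.

For $j\ge1$ we have $\hat\kappa(j)=ij\hat\psi(j)$. Therefore
\[
\log|g(z)|=-\Re\sum_{j\ge1}\frac{\hat\kappa(j)}jz^j=-V^\kappa(z),
\qquad z\in\D.
\]
The measures $\kappa_\pm$ are mutually singular. By the differentiation
theorem for measures, $\kappa_+$-almost every $x$ has the property that
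$\kappa_-(I)\le\frac12\kappa_+(I)$ for all sufficiently small arcs $I$
centred at $x$. Fix such an $x$. The kernel $\log(2/|\xi-rx|)$ is a
nonnegative decreasing function of $|\xi-x|$. Integrating over its
level sets gives
\[
\tfrac12V^{\kappa_+}(rx)-C_x\le V^\kappa(rx)\le V^{\kappa_+}(rx)+C_x,
\qquad\tfrac12<r<1.
\]
Thus $g(rx)\to0$ if and only if $V^{\kappa_+}(x)=\infty$. By
\eqref{coarea}, for almost every $\zeta$ this equivalence holds at all
points of $Z^+_\zeta$. Now (i) follows from Theorem A and Proposition
\ref{finite}.

By (i) and \eqref{coarea}, the integral of the multiplicity function is
$\kappa_+\{V^{\kappa_+}<\infty\}$. Together with \eqref{polar} this
gives (ii) for $T_u$. For $T_u^*$ replace $u$ by $\bar u$.
\end{proof}

We can now answer Peller's questions.

\begin{proof}[Proof of Theorem C]
(i) The constant case is trivial. Otherwise $\ker T_u=\{0\}$ gives
$n\ge0$, the Dini condition gives $g^{\pm1}\in H^\infty$, and Lemma
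\ref{below} applies.

(ii) Let $\mu$ be the measure of Lemma \ref{cantor} and let
$\chi(y)=\mu([0,y])$. It is enough to approximate a nonconstant
$u_0=e^{i\phi_0}\in C(\T,\T)$. Take a partition
$0=t_0<\dots<t_M=2\pi$, and for $t_{j-1}\le t\le t_j$ put
\[
\phi(t)=\phi_0(t_{j-1})+\big(\phi_0(t_j)-\phi_0(t_{j-1})\big)\,
\chi\Big(\frac{t-t_{j-1}}{t_j-t_{j-1}}\Big).
\]
Then $u=e^{i\phi}$ belongs to $C_\omega$ and has bounded variation. If
the partition is fine, $u$ is nonconstant and uniformly close to $u_0$.

Each of $\kappa_+$ and $\kappa_-$ is a finite sum of positive multiples
of Lipschitz images of $\mu$. Each such image has infinite potential on
its own support. Hence $V^{\kappa_\pm}=\infty$ almost everywhere with
respect to $\kappa_\pm$. By \eqref{polar} and Theorem B, $T_u^k\to0$
and $T_u^{*k}\to0$ strongly. The winding number of $u$ is that of
$u_0$, and $T_u$ is invertible when it is zero.

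(iii) Let $\{f_j\}$ be dense in $H^2$. The set in question is
\[
\bigcap_{j,l\ge1}\bigcup_{k\ge1}
\big\{u:\|T_u^kf_j\|+\|T_u^{*k}f_j\|<1/l\big\},
\]
which is a $G_\delta$. It is dense by (ii), applied to a modulus with
$\omega(t)=1/\log(1/t)$ near $0$.
\end{proof}

We close this section with two remarks.

1. If $u\in H^\infty$, then $c_\zeta$ is a constant function and
$2|c_\zeta|^2\sigma_\zeta^+$ is the singular part of the
Aleksandrov--Clark measure of $u$ at $\zeta$. The norm identity in
Theorem A is then a form of Aleksandrov's disintegration theorem (see
\cite[Chapter 9]{CMR}). Theorem A is also an analogue for contractions
of Rosenblum's diagonalization of self-adjoint Toeplitz operators
\cite{Ro}. His multiplicity spaces likewise come from exponential
Herglotz representations.

2. Let $u$ be an orientation preserving homeomorphism of $\T$. By
Theorem B, $T_u^k\to0$ strongly if and only if $u$ maps some Borel set
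of capacity zero onto a set of full measure. Here \eqref{rat} gives
$\sigma^+_{u(x)}=\frac12e^{-V^\kappa(x)}\delta_x$, so that
\[
\lim_{k\to\infty}\|T_u^k1\|^2=
\int_\T\exp\big(V^{u_*m}(u(x))-V^\kappa(x)\big)\,d\kappa(x),
\]
where $u_*m$ is the image of $m$ under $u$.

\section{Further results}

We now pass from the circle to other curves. Let $s>1$ be a
non-integer, let $\Gamma$ be a Jordan curve of class $C^s$, and let
$\tau$ map $\D$ conformally onto the interior $\Omega$ of $\Gamma$. By
the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}, $\tau$ belongs
to $C^s(\overline\D)$, and the divided difference
\[
q(\xi,\lambda)=\frac{\tau(\xi)-\tau(\lambda)}{\xi-\lambda},\qquad
q(\xi,\xi)=\tau'(\xi),
\]
is continuous and zero-free on $\overline\D{}^2$. Fix $\gamma$ with
$0<\gamma\le1$ and $\gamma<s-1$.

The similarity below is a Cauchy integral expanded into a norm
convergent series, whose terms are products of Toeplitz operators and
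functions of one fixed operator. Expansions of this type were used by
G\"ul \cite{Gu} for composition operators. The separation of variables
in divided differences goes back to Peller \cite{Pe85}. The passage
from equivalence of pencils to similarity is classical when the
spectrum lies inside the domain \cite{KMR}; here it reaches the
boundary.

Let $\A$ be the disc algebra. Let $\A_\gamma$ be the closure of the
polynomials in the norm
\[
\|b\|_\gamma=\|b\|_\infty+\sup_{\xi\ne\xi'\in\overline\D}
\frac{|b(\xi)-b(\xi')|}{|\xi-\xi'|^\gamma}.
\]
For a unital Banach algebra $B$, let $\W(B)$ consist of the functions
$F:\overline\D\to B$ of the form
\begin{equation}\label{series}
F(\lambda)=\sum_jf_j(\lambda)F_j,\qquad f_j\in\A,\quad F_j\in B,\quad
\sum_j\|f_j\|_\infty\|F_j\|<\infty.
\end{equation}
Normed by the infimum of the last sum, $\W(B)$ is a Banach algebra in
which the polynomials with coefficients in $B$ are dense.

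\begin{lemma}\label{log}
There is $L\in\W(\A_\gamma)$ with $q(\cdot,\lambda)=\exp L(\lambda)$
for all $\lambda\in\overline\D$.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree at most $N$, and let $q_p$ be its
divided difference. Put $d(z)=1+z+\dots+z^{N-1}$. Let $\eta$ run over
the $2N$-th roots of unity, and let $\epsilon_\eta$ be independent
random signs. Comparing coefficients gives
\begin{align*}
q_p(\xi,\lambda)&=\frac1{2N}\sum_\eta\bar\eta p(\eta)\,
d(\bar\eta\xi)\,d(\bar\eta\lambda)\\
&=\frac1{2N}\,\mathbb E\Big[\Big(\sum_\eta\epsilon_\eta\bar\eta p(\eta)
d(\bar\eta\xi)\Big)\Big(\sum_\eta\epsilon_\eta d(\bar\eta\lambda)\Big)\Big].
\end{align*}
On $\T$ we have $|d(z)|\le\min(N,2/|1-z|)$, so
$\sum_\eta|d(\bar\eta z)|\le CN\log(2N)$. By Bernstein's inequality,
$\|b\|_\gamma\le3N^\gamma\|b\|_\infty$ for polynomials $b$ of degree at
most $N$. Hence
\[
\|q_p\|_{\W(\A_\gamma)}\le CN^{1+\gamma}\log^2(2N)\,\|p\|_\infty.
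\]
By Jackson's theorem, the de la Vall\'ee Poussin means give
$\tau=\sum_kp_k$ with $\deg p_k\le2^k$ and
$\|p_k\|_\infty\le C2^{-ks}$. Since $1+\gamma<s$, it follows that
$q=\sum_kq_{p_k}\in\W(\A_\gamma)$.

The commutative algebra $\W(\A_\gamma)$ is generated by the coordinates
$\xi$ and $\lambda$, and both have spectral radius $1$. So its
characters are the evaluations at points of $\overline\D{}^2$. The
dilations $F(\xi,\lambda)\mapsto F(r\xi,r\lambda)$ are contractions of
this algebra, and they are strongly continuous in $r\in[0,1]$. Thus
$q(r\xi,r\lambda)$ is a path of invertible elements from a constant to
$q$. Therefore $q$ is an exponential.
\end{proof}

\begin{proposition}\label{transfer}
Let $u:\T\to\overline\D$ satisfy
$\int_0^1\omega_u(t)^\gamma\,dt/t<\infty$. Then $T_{\tau\circ u}$ is
similar to $\tau(T_u)$.
\end{proposition}

\begin{proof}
Write $T=T_u$ and $\Phi_r=T_{\tau(ru)}$ for $0\le r\le1$. Let $B$ be
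the algebra of bounded operators on $H^2$. For $b\in\A_\gamma$ the
modulus of continuity of $b(ru)$ is at most
$\|b\|_\gamma\,\omega_u^\gamma$. By \eqref{dini}, the linear maps
\[
J_r^+b=T_{P(b(ru))},\qquad J_r^-b=T_{P_-(b(ru))}
\]
from $\A_\gamma$ to $B$ are bounded uniformly in $r$. If $b$ is a
polynomial, then $J^\pm_rb$ is a polynomial in $r$. So $J_r^\pm b$ is
norm continuous in $r$ for every $b\in\A_\gamma$. It follows that
\[
E_r(\lambda)=\exp(-J_r^-L(\lambda)),\qquad
F_r(\lambda)=\exp(-J^+_rL(\lambda))
\]
are invertible elements of $\W(B)$ that depend continuously on $r$.

For each $\lambda$, $E_r(\lambda)$ is a co-analytic Toeplitz operator
and $F_r(\lambda)$ is an analytic one. The product of their symbols is
$1/q(ru,\lambda)$. By \eqref{prod},
\begin{equation}\label{pencil}
E_r(\lambda)\big(\tau(\lambda)-\Phi_r\big)F_r(\lambda)=\lambda-rT,
\qquad\lambda\in\overline\D.
\end{equation}

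For $F\in\W(B)$, written as in \eqref{series}, define
\[
\Lambda_rF=\sum_jf_j(rT)F_j,\qquad\Lambda'_rF=\sum_jF_jf_j(rT).
\]
By von Neumann's inequality both series converge in norm, uniformly for
$r\in[0,1]$, and their sums are norm continuous in $r$. For $r<1$ they
equal
\[
\frac1{2\pi i}\int_\T(\lambda-rT)^{-1}F(\lambda)\,d\lambda
\quad\text{and}\quad
\frac1{2\pi i}\int_\T F(\lambda)(\lambda-rT)^{-1}\,d\lambda.
\]
So for all $r\le1$ they do not depend on the representation of $F$, and
their norms are at most $\|F\|$. Consequently
\[
Y_r=\Lambda_rE_r,\qquad Y'_r=\Lambda'_r(\tau'F_r)
\]
are norm continuous on $[0,1]$.

Let $r<1$ and $\lambda\in\T$. By \eqref{pencil},
\begin{align*}
(\lambda-rT)^{-1}E_r(\lambda)\big(\tau(\lambda)-\Phi_r\big)
&=F_r(\lambda)^{-1},\\
\tau'(\lambda)F_r(\lambda)(\lambda-rT)^{-1}E_r(\lambda)
&=\tau'(\lambda)\big(\tau(\lambda)-\Phi_r\big)^{-1}.
\end{align*}
We integrate both identities against $d\lambda/2\pi i$. The right side
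of the first gives $0$, since $F_r^{-1}\in\W(B)$. If $w\notin\Omega$,
then $\tau(ru)-w$ is homotopic to a constant through zero-free
functions, so $\Phi_r-w$ is invertible. Thus the spectrum of $\Phi_r$
lies in $\Omega$, and the right side of the second gives $I$. On the
left sides we insert the series \eqref{series} and integrate term by
term. The result is
\begin{equation}\label{sim}
\tau(rT)Y_r=Y_r\Phi_r,\qquad Y'_rY_r=I.
\end{equation}
By continuity, \eqref{sim} also holds for $r=1$.

The idempotents $I-Y_rY_r'$ are norm continuous in $r$. They vanish at
$r=0$, where $Y_0$ and $Y_0'$ are scalars. A nonzero idempotent has
norm at least $1$, so they vanish for all $r$. Hence $Y_1$ is
invertible and $T_{\tau\circ u}=Y_1^{-1}\tau(T)Y_1$.
\end{proof}

For a continuous $\varphi:\T\to\Gamma$, forward and backward crossings
are defined as those of $\tau^{-1}\circ\varphi$.

\begin{thmd}
Let $\Gamma$, $\tau$ and $\gamma$ be as above. Let
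$\varphi:\T\to\Gamma$ be nonconstant, with winding number $n\ge0$ about
the points of $\Omega$, and suppose that
\[
\int_0^1\omega_\varphi(t)^\gamma\,\frac{dt}t<\infty.
\]
Then $T_\varphi$ is similar to $T_\tau^{(n)}\oplus\mathcal N$, where
$\mathcal N$ is a normal operator whose spectral measure is absolutely
continuous with respect to arc length on $\Gamma$. At almost every
$w\in\Gamma$, the multiplicity of $\mathcal N$ is the number of
backward crossings of $w$ if $\varphi^{-1}(w)$ is finite, and is
infinite otherwise.
\end{thmd}

\begin{proof}
The map $\tau$ is bi-Lipschitz. So $u=\tau^{-1}\circ\varphi$ satisfies
the hypothesis of Proposition \ref{transfer}, and $T_\varphi$ is
similar to $\tau(T_u)$. Since $\gamma\le1$, $u$ also satisfies the Dini
condition. By Corollary \ref{iso}(ii), $\tau(T_u)$ is similar to
$\tau(S)^{(n)}\oplus\tau(W)$. Here $\tau(S)=T_\tau$, and
$\mathcal N=\tau(W)$ has the stated properties.
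\end{proof}

The case $n<0$ follows by taking adjoints. If $s>2$ we may take
$\gamma=1$, so Theorem D covers all Dini symbols. For every $s>1$ it
covers all H\"older symbols. In particular, for such symbols with $n=0$
the operator $T_\varphi$ is similar to a normal operator. When
$\Gamma=\T$ the model is an isometry, and so by Theorem C(ii) the
conclusion fails in every class $C_\omega$ with
$\int_0^1\omega(t)\,dt/t=\infty$.

\end{document}
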